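\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bfseries Remark}
\def\SX{{\mathsf X}}
\def\SY{{\mathsf Y}}
\def\SZ{{\mathsf Z}}
\def\ST{{\mathsf T}}
\def\SW{{\mathsf W}}
\def\SM{{\mathsf M}}
\def\SU{{\mathsf U}}
\def\SE{{\mathsf E}}
\def\bc{{\mathbf c}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dil}[1]{\left\langle #1 \right\rangle_{\!q}}
\begin{document}

\begin{center}
{\Large\sc Shortest cyclic quantum dilogarithm identities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that the products in the cyclic quantum dilogarithm identities of Bytsko and Volkov have the least possible number of factors. We characterize the factorizations attaining this minimum and extend the identity to each of them. The same method gives the minimal length of maximal green and reddening sequences for triangular quivers, Grassmannian quivers, and square products of Dynkin diagrams.
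\end{abstract}

\section{Introduction. Main results.}

Throughout the paper $q$ is a fixed number, $0<q<1$, and
\begin{equation}\label{qexp}
 \dil{x}=\sum_{n\geq 0}\frac{(-x)^n}{(1-q)\cdots(1-q^n)}
 =\prod_{n\geq 0}\frac{1}{1+q^n x}
\end{equation}
is the quantum exponential. For $\SY\SX=q\,\SX\SY$ it obeys the pentagon identity \cite{FK}
\begin{equation}\label{pent}
 \dil{\SX}\dil{\SX\SY}\dil{\SY}=\dil{\SY}\dil{\SX}.
\end{equation}
If, in addition, $\SX\SZ=q\,\SZ\SX$ and $\SZ\SY=q\,\SY\SZ$, then
\begin{equation}\label{44}
\dil{\SX}\dil{\SX\SY}\dil{\SZ}\dil{\SY}=
\dil{\SZ}\dil{\SZ\SX}\dil{\SY}\dil{\SX}=
\dil{\SY}\dil{\SY\SZ}\dil{\SX}\dil{\SZ}.
\end{equation}
Bytsko and Volkov \cite{BV1} included (\ref{44}) in an infinite family of cyclic identities. We recall it in notation suitable for any quiver.

Let $Q$ be a finite quiver without loops or 2--cycles, with vertex set $V$. Let $e_v$ be the standard basis of $\ZZ^V$, and let $B$ be the skew form such that $B(e_u,e_v)$ is the number of arrows $u\to v$ minus the number of arrows $v\to u$. We denote by ${\mathcal T}_Q$ the algebra of formal power series over $\CC$ in generators $\SZ_v$ subject to $\SZ_u\SZ_v=q^{B(e_u,e_v)}\SZ_v\SZ_u$. Its monomials $\SZ_\gamma$, $0\neq\gamma\in\ZZ^V_{\geq0}$, are normalized by
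\begin{equation}\label{norm}
 \SZ_{e_v}=\SZ_v\,,\qquad
 \SZ_\alpha\,\SZ_\beta=q^{(1+B(\alpha,\beta))/2}\,\SZ_{\alpha+\beta}\,.
\end{equation}

For $N\geq2$, the triangular quiver $Q_N$ has vertices $(a,b)$, $1\leq a<b\leq N$, and arrows $(a,b)\to(a,b+1)$, $(a,b)\to(a+1,b)$, $(a+1,b+1)\to(a,b)$. Its rotation induces the automorphism $\rho(\SZ_{ab})=\SZ_{b-a,N+1-a}$ of order three. Consider the lexicographically ordered product of $\binom{N+1}{3}$ factors
\begin{equation}\label{TN}
 \ST_N=\prod^{\rightarrow}_{1\leq a<b<c\leq N+1}\dil{\SM_{abc}},\qquad
 \SM_{abc}=\SZ_{ab}\,\SZ_{a+1,b+1}\cdots\SZ_{a+c-b-1,c-1}\,.
\end{equation}
Theorem~1 of \cite{BV1} asserts that
\begin{equation}\label{BV}
 \ST_N=\rho(\ST_N)=\rho^2(\ST_N),
\end{equation}
and that $\ST_N$ is also fixed by the three anti--automorphisms induced by reflections of $Q_N$. For $N=3$ this is (\ref{44}).

As (\ref{pent}) shows, equal products need not have equally many factors. Our aim is to find the least number of factors that represents $\ST_N$, and to extend (\ref{BV}) to all factorizations of that length.

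\begin{defn}\label{word}
A word of length $L$ is an expression
\begin{equation}\label{W}
 \SW=\dil{\kappa_1\SZ_{\gamma_1}}^{\eps_1}\cdots\dil{\kappa_L\SZ_{\gamma_L}}^{\eps_L},
 \qquad 0\neq\gamma_k\in\ZZ^V_{\geq0},\quad \kappa_k\in\CC^*,\quad \eps_k=\pm1 .
\end{equation}
It is admissible if all $\kappa_k$ are positive, or if all $\gamma_k$ are primitive vectors. An equality of words means equality of their values in ${\mathcal T}_Q$.
\end{defn}

In particular, a word is admissible whenever its arguments are products of generators, taken in any order and with any repetitions.

\begin{defn}\label{dual}
Suppose that all $\eps_k=1$. The dual vectors and dual coefficients of $\SW$ are defined recursively by
\begin{equation}\label{dualrec}
 \gamma_k^\vee=\gamma_k+\sum_{j<k}B(\gamma_j,\gamma_k)\,\gamma_j^\vee\,,\qquad
 \kappa_k^\vee=\kappa_k\prod_{j<k}\bigl(\kappa_j^\vee\bigr)^{B(\gamma_j,\gamma_k)} .
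\end{equation}
If all $\gamma^\vee_k$ lie in $\ZZ^V_{\geq0}$, the dual word is
$\SW^\vee=\dil{\SZ_{\gamma_L^\vee}/\kappa_L^\vee}\cdots\dil{\SZ_{\gamma_1^\vee}/\kappa_1^\vee}$.
\end{defn}

Equivalently, $\gamma_k^\vee=t_{\gamma_1}\cdots t_{\gamma_{k-1}}(\gamma_k)$, where $t_\gamma(\lambda)=\lambda+B(\gamma,\lambda)\gamma$. Hence $\gamma_k^\vee\neq0$. For instance, the second word in (\ref{44}) is dual to the first. Our main result is as follows.

\begin{thm}\label{main}
Let $N\geq2$, and let $\SW$ be an admissible word equal to $\ST_N$.
\begin{itemize}
\item[(i)] At least $\binom{N+1}{3}$ factors of $\SW$ have $\eps_k=1$. Thus the minimal length of such a word is exactly $\binom{N+1}{3}$.
\item[(ii)] $\SW$ has minimal length if and only if all $\eps_k=1$ and all $\gamma_k^\vee\in\ZZ^V_{\geq0}$.
\item[(iii)] If $\SW$ has minimal length, then
\begin{equation}\label{WWv}
 \SW=\SW^\vee .
\end{equation}
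For the word (\ref{TN}), this is the cyclic identity $\ST_N=\rho(\ST_N)$, up to the order of commuting factors.
\end{itemize}
\end{thm}

The proof of (iii) reduces (\ref{WWv}) to its special case (\ref{BV}). Parts (i) and (ii) do not use (\ref{BV}).

Shortest words may look quite different from (\ref{TN}). Apply (\ref{44}) to $\ST_4$ three times, taking for $(\SX,\SY,\SZ)$ the triples $(\SZ_{12},\SZ_{23},\SZ_{13})$, $(\SZ_{12},\SZ_{23}\SZ_{34},\SZ_{13}\SZ_{24})$, and $(\SZ_{13}\SZ_{12},\SZ_{24},\SZ_{14})$. Pass to the second form in (\ref{44}) the first two times, and to the third form the last time. The resulting word has no cubic argument, and (\ref{WWv}) reads
\begin{align*}
 &\dil{\SZ_{13}}\dil{\SZ_{13}\SZ_{24}}\dil{\SZ_{23}}\dil{\SZ_{24}}
 \dil{\SZ_{13}\SZ_{12}}\dil{\SZ_{23}\SZ_{34}}\dil{\SZ_{24}\SZ_{14}}
 \dil{\SZ_{12}}\dil{\SZ_{34}}\dil{\SZ_{14}}\\
 ={}&\dil{\SZ_{12}}\dil{\SZ_{14}}\dil{\SZ_{34}}
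 \dil{\SZ_{14}\SZ_{13}}\dil{\SZ_{34}\SZ_{24}}\dil{\SZ_{12}\SZ_{23}}
 \dil{\SZ_{23}}\dil{\SZ_{23}\SZ_{13}}\dil{\SZ_{24}}\dil{\SZ_{13}} .
\end{align*}

The lower bound holds for many shapes besides the triangle. Let $\Delta$ be a quiver on $\{1,\ldots,r\}$ all of whose arrows $i\to j$ have $i<j$. Its repetition quiver $\ZZ\Delta$ has vertices $[i,t]$, $t\in\ZZ$, and arrows $[i,t]\to[j,t]\to[i,t+1]$ for each arrow $i\to j$. For $v=[i,t]$ we write $v+k=[i,t+k]$; these vertices form the {\em row} of $v$. Let $\mu(v,w)$ be the number of arrows $v\to w$ in $\ZZ\Delta$, so that $\mu(v,w)=\mu(w,v+1)$. We order the vertices first by $t$ and then by $i$. Thus $\mu(v,w)\neq0$ implies $v<w$.

\begin{defn}\label{mesh}
A finite set $S$ of vertices of $\ZZ\Delta$ is mesh closed if $v,v+1\in S$ and $\mu(v,w)\neq0$ imply $w\in S$. A function $f:S\to\RR$ on such a set is additive if
\begin{equation}\label{add}
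 f(v)+f(v+1)=\sum_w\mu(v,w)f(w)\qquad\text{whenever } v,v+1\in S .
\end{equation}
The quiver $Q_S$ is the full subquiver of $\ZZ\Delta$ on $S$, with an extra arrow $v+1\to v$ whenever $v,v+1\in S$.
\end{defn}

Put $S_k=\{v: v,v+1,\ldots,v+k\in S\}$ for $k\geq0$, and
\begin{equation}\label{TS}
 \ST_S=\prod^{\rightarrow}_{v\in S}\ \ \prod^{\rightarrow}_{k\,:\,v\in S_k}
 \dil{\SZ_v\SZ_{v+1}\cdots\SZ_{v+k}},\qquad \ell(S)=\sum_{k\geq0}|S_k| .
\end{equation}
The length of this word is $\ell(S)$.

\begin{thm}\label{shapes}
Suppose that $S$ is mesh closed and carries a positive additive function. Then every admissible word equal to $\ST_S$ has at least $\ell(S)$ factors with $\eps_k=1$.
\end{thm}

Here are three families of examples. In the first two, $\Delta$ is $1\to2\to\cdots\to r$ and $(a,b)$ stands for $[b-a,a]$.
\begin{itemize}
\item The triangle $1\leq a<b\leq N$, with $f(a,b)=b-a$. Here $Q_S=Q_N$ and $\ST_S=\ST_N$.
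\item Any skew Young diagram, translated into the strip $1\leq b-a\leq r$, with $f=1$. Here $\ell(S)$ is the number of square blocks of all sizes in $S$. The $m\times n$ rectangle gives the mutable part of the standard quiver of the Grassmannian ${\rm Gr}(m+1,m+n+2)$.
\item The Auslander--Reiten quiver of a Dynkin quiver, or the set $1\leq t\leq n$ for a connected non--Dynkin $\Delta$. The vertices label indecomposable preprojective modules, and $f$ is their dimension.
\end{itemize}
The hypothesis on $f$ cannot be dropped: for $r=1$ and $S=\{v,v+1\}$, the word $\ST_S$ is the longer side of (\ref{pent}).

Every sequence of quiver mutations produces an admissible word; the definitions are recalled in Section~2.4. This leads to the following statement, in which $Q^{\rm op}$ is $Q$ with all arrows reversed.

\begin{thm}\label{green}
\begin{itemize}
\item[(i)] If a sequence of vertices is green both for $Q$ and for $Q^{\rm op}$, then no shorter sequence of mutations of $Q$ leads to the same set of $c$--vectors.
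\item[(ii)] The minimal length of a maximal green sequence and the minimal length of a reddening sequence are both equal to
\[
\begin{array}{ll}
 \ell(S) & \text{for $Q_S$, with $S$ as in Theorem~\ref{shapes}},\\[1mm]
 \binom{N+1}{3} & \text{for $Q_N$},\\[1mm]
 \frac16\, m(m+1)(3n-m+1) & \text{for the $m\times n$ rectangle, $m\leq n$},\\[1mm]
 \frac12\, rr'\min(h,h') & \text{for the square product $D\,\square\,D'$}.
\end{array}
\]
Here $D,D'$ are simply laced Dynkin diagrams with ranks $r,r'$ and Coxeter numbers $h,h'$.
\item[(iii)] A maximal green sequence of $Q_N$ has minimal length if and only if it is green for $Q_N^{\rm op}$.
\end{itemize}
\end{thm}

The sequences attaining these bounds are known; see \cite{GLS,GS,SW,GK} for sequences of the kind that produce $\ST_S$, and \cite{K3} for square products. Together with Keller's theorem \cite{K1,K2}, they explain (\ref{BV}) in terms of cluster algebras. What is new in Theorem~\ref{green} is that they are shortest. Minimal lengths of maximal green sequences were found for acyclic quivers in \cite{BDP}, for mutation type $A$ in \cite{CDRSW}, and for types $D$ and $\widetilde A$ in \cite{GMS}. These results cover $Q_N$ for $N\leq4$. We know of no earlier determination for $N\geq5$, even among maximal green sequences.

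Our main tool is an integer valued index of a word (Theorem~\ref{index}), which is a tropical version of a sum of Rogers dilogarithms. For periodic mutation sequences, Chapoton \cite{Ch} and Nakanishi \cite{Na} evaluated such sums by counting tropical signs, and this suggested our definition. See also \cite{KN} for the passage from quantum to classical identities, and \cite{BV2} for classical relatives of (\ref{BV}). The idea of bounding a number of flips by a sum of dilogarithms is due to Sleator, Tarjan and Thurston \cite{STT}, who used hyperbolic volume. We prove the invariance of the index directly at fixed $q$, for words that need not come from mutations.

\begin{rem}
Two questions are left open. First, we do not know whether Theorem~\ref{main} holds for non--admissible words. The index is not invariant for them, since
$\dil{x}\dil{-x}\dil{q^{1/2}x}\dil{-q^{1/2}x}=\dil{-x^2}$.
Second, we do not know whether all shortest words for $\ST_N$ come from maximal green sequences, or whether all are accessible from (\ref{TN}) by means of (\ref{44}).
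\end{rem}

Section~2 introduces the index, states the auxiliary results on dual words, mesh closed sets and mutations, and deduces Theorems~\ref{main}--\ref{green} from them. The auxiliary results are proved in the Appendix.

\section{Main technical ingredients}

We write $[x]_+=\max(x,0)$. A {\em functional} on a lattice is a homomorphism to $\RR$. A functional $\theta$ is {\em positive} if $\theta(e_v)>0$ for all $v\in V$.

\subsection{The index of a word}

Given a word (\ref{W}) and a functional $\theta$ on $\ZZ^V$, set $\theta_0=\theta$ and
\begin{equation}\label{trop}
 y_k=\theta_{k-1}(\gamma_k),\qquad
 \theta_k=\theta_{k-1}+\eps_k\,[y_k]_+\,B(\gamma_k,\,\cdot\,),\qquad k=1,\ldots,L.
\end{equation}

\begin{defn}
The functional $\theta$ is regular for $\SW$ if all $y_k\neq0$. In this case the index of $\SW$ at $\theta$ is
\begin{equation}
 \nu_{\SW}(\theta)=\sum_{k\,:\,y_k>0}\eps_k\,.
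\end{equation}
\end{defn}

For example, at a positive $\theta$ the signs of the $y_k$ on the two sides of (\ref{pent}) are $(+,+,-)$ and $(+,+)$. Both sides have index two. This is a general phenomenon.

\begin{thm}\label{index}
The regular functionals of any word form an open dense set. If $\SW=\SW'$ and the word $\SW\,\SW'^{-1}$ is admissible, then $\nu_\SW(\theta)=\nu_{\SW'}(\theta)$ for every $\theta$ regular for both words.
\end{thm}

We call a word {\em plain} if all $\kappa_k=\eps_k=1$ and all $\gamma_k$ are primitive. Theorem~\ref{index} gives a criterion for such a word to be shortest.

\begin{lem}\label{crit}
Let $\SW_0$ be a plain word of length $L_0$. Suppose that the open cone $C$ of functionals taking positive values on all its dual vectors is not empty. Let $\SW$ be an admissible word equal to $\SW_0$. Then at least $L_0$ factors of $\SW$ have $\eps_k=1$. The length of $\SW$ is $L_0$ if and only if all $\eps_k=1$ and the dual vectors of $\SW$ satisfy $\theta(\gamma_k^\vee)\geq0$ for all $\theta\in C$.
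\end{lem}

\subsection{Dual words}

Although the dual word is defined factor by factor, its value depends only on the value of the original word.

\begin{lem}\label{duality}
Let $\SW$ and $\SW'$ be words without inverse factors, all of whose dual vectors lie in $\ZZ^V_{\geq0}$. If $\SW=\SW'$, then $\SW^\vee=\SW'^\vee$.
\end{lem}

\subsection{Dual vectors of $\ST_S$ and $\ST_N$}

Let $S$ be mesh closed. Then each $S_k$ is mesh closed, and an additive function on $S$ restricts to an additive function on $S_k$. For $v\in S_k$ put
$\gamma_{v,k}=e_v+e_{v+1}+\cdots+e_{v+k}$. By (\ref{norm}), the arguments in (\ref{TS}) are the monomials $\SZ_{\gamma_{v,k}}$, so $\ST_S$ is a plain word. Every vertex of $S$ can be written uniquely as $u+k$ with $u\in S_k$ and $u-1\notin S$.

\begin{lem}\label{addlem}
For each $k\geq0$, let $f_k$ be an additive function on $S_k$. Define a functional $\theta^S$ by
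\begin{equation}\label{thS}
 \theta^S(e_{u+k})=f_k(u)-\sum_{p\in S_k}\mu(p,u)f_k(p),\qquad u\in S_k,\quad u-1\notin S .
\end{equation}
Then the dual vectors of $\ST_S$ satisfy $\theta^S(\gamma_{v,k}^\vee)=f_k(v)$ for all $k$ and $v\in S_k$.
\end{lem}

For the triangle, this determines the dual word explicitly.

\begin{lem}\label{triang}
In the word (\ref{TN}), the dual vector of the factor $\dil{\SM_{abc}}$ is
\begin{equation}\label{dualN}
 \gamma^\vee_{abc}=\sum_{j=a+c-b}^{c-1}e_{c-b,\,j}\,.
\end{equation}
The dual word is $\rho(\ST_N)$, up to the order of commuting factors.
\end{lem}

\subsection{Green sequences}

We recall some standard facts; see the survey \cite{K4} and \cite{NZ}. A sequence of mutations of $Q$ transforms a basis $(\bc_v)_{v\in V}$ of $\ZZ^V$, whose members are the {\em $c$--vectors}. Initially $\bc_v=e_v$. At each stage the mutated quiver has matrix $B(\bc_u,\bc_v)$, and every $c$--vector has the form $\bc_i=\eps\gamma$ with $\eps=\pm1$ and $\gamma\in\ZZ^V_{\geq0}$. The mutation at $i$ acts by
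\begin{equation}\label{mut}
 \bc_i\mapsto-\bc_i\,,\qquad
 \bc_u\mapsto\bc_u+[B(\bc_u,\gamma)]_+\,\bc_i\quad(u\neq i).
\end{equation}
We attach to it the factor $\dil{\SZ_\gamma}^{\eps}$. The product of these factors, from left to right, is the {\em word of the sequence}. The sequence is {\em green} if $\eps=1$ at every step; its word is then plain. It is {\em reddening} if all final $c$--vectors are non--positive, in which case they are the vectors $-e_v$ \cite[Prop.~2.10]{BDP}. It is {\em maximal green} if it is both green and reddening.

We use two results of Keller.
\begin{itemize}
\item[(K1)] Two sequences ending with the same set of $c$--vectors have equal words \cite{K1}, \cite[Thm.~6.5]{K2}. In Keller's notation $\dil{\SZ_\gamma}$ is ${\mathbb E}(y^\gamma)$, and his identities over ${\mathbb Q}(q^{1/2})$ specialize to our $q$.
\item[(K2)] Colour the vertices of the product graph $D\times D'$ in chessboard fashion. Direct the edges parallel to $D$ from black to white, and those parallel to $D'$ from white to black. This is the quiver $D\,\square\,D'$. A round consists of mutating once at every vertex of one colour. Then $h$ alternating rounds starting with white, and $h'$ alternating rounds starting with black, are maximal green sequences \cite[Sec.~5]{K3}.
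\end{itemize}

The next statement is essentially known from the works cited after Theorem~\ref{green}. We prove it because we need the precise factors.

\begin{lem}\label{TSgreen}
$\ST_S$ is the word of a maximal green sequence of $Q_S$.
\end{lem}

For green sequences, positivity of the dual vectors has a simple meaning, in the spirit of the tropical dualities of \cite{NZ}.

\begin{lem}\label{op}
A green sequence of $Q$ is green for $Q^{\rm op}$ if and only if all dual vectors of its word lie in $\ZZ^V_{\geq0}$.
\end{lem}

\subsection{Proofs of Theorems~\ref{main}--\ref{green}}

By Lemma~\ref{triang}, the dual vectors of $\ST_N$ are non--negative. They include all basis vectors, as one sees by taking $b=a+1$ in (\ref{dualN}). Hence, for $\SW_0=\ST_N$, the cone $C$ of Lemma~\ref{crit} consists exactly of the positive functionals. That lemma gives parts (i) and (ii) of Theorem~\ref{main}. If $\SW$ has minimal length, then (ii), Lemmas~\ref{duality} and~\ref{triang}, and (\ref{BV}) give
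\[
 \SW^\vee=\ST_N^\vee=\rho(\ST_N)=\ST_N=\SW .
\]
This proves part (iii).

For Theorem~\ref{shapes}, let $f$ be positive and additive on $S$, and take $f_k=f|_{S_k}$ in Lemma~\ref{addlem}. Then $\theta^S$ is positive on all dual vectors of $\ST_S$, and Lemma~\ref{crit} applies.

We turn to Theorem~\ref{green}. Let $\SW_0$ be the word of a sequence that is green for $Q$ and $Q^{\rm op}$. By Lemma~\ref{op}, its cone $C$ contains all positive functionals. So (i) follows from (K1) and Lemma~\ref{crit}.

By (K1) and Lemma~\ref{TSgreen}, the word of any reddening sequence of $Q_S$ equals $\ST_S$. Thus Theorem~\ref{shapes} gives the first line of (ii). The next two lines are special cases, since $\ell(S)=\sum_{k=0}^{m-1}(m-k)(n-k)$ for the rectangle.

For the square product we may assume $h\leq h'$. Reversing all arrows amounts to exchanging the colours. By (K2), the sequence of $h$ rounds starting with white is therefore maximal green for $D\,\square\,D'$, and is an initial part of a maximal green sequence of the opposite quiver. By (i), no reddening sequence is shorter. Its length is $rr'h/2$. This is clear for even $h$; for odd $h$ we have $D=A_r$ with $r$ even, and the two colour classes have equal size.

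Finally, (iii) follows from Theorem~\ref{main}\,(ii) and Lemma~\ref{op}. \qed

\appendix
\section{Appendix}

\subsection{Proofs for Section~2.1}

We first let words act on a skew field. Enlarge $\ZZ^V$ to a lattice $\Gamma$ with basis $e_v,e'_v$ $(v\in V)$, and extend the skew form by $B(e'_u,e_v)=\delta_{uv}$, $B(e'_u,e'_v)=0$. The extended form is unimodular. Let $\mathcal A$ be the algebra with basis $\SE^\lambda$, $\lambda\in\Gamma$, and product
\[
 \SE^\lambda\,\SE^{\lambda'}=q^{B(\lambda,\lambda')/2}\,\SE^{\lambda+\lambda'} .
\]
We identify $\SZ_\gamma$ with $q^{1/2}\SE^\gamma$, in agreement with (\ref{norm}). A {\em monomial} will mean a nonzero multiple of some $\SE^\lambda$. The algebra $\mathcal A$ is an Ore domain; let $\mathcal K$ be its skew field of fractions.

For a functional $\theta$ on $\Gamma$ and $x\in\mathcal A$, let $\deg_\theta x$ be the maximum of $\theta(\lambda)$ over the $\SE^\lambda$ occurring in $x$. This degree is additive on products, and the degree of a sum does not exceed the largest degree of a summand. It extends to $\mathcal K$ with the same properties. For nonzero $x,x'\in\mathcal K$ we write
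\[
 x\sim_\theta x'\quad\text{if}\quad \deg_\theta(x-x')<\deg_\theta x .
\]
This is an equivalence relation compatible with products and inverses. Equivalent monomials are equal.

The completion of $\mathcal K$ for a degree with all $\theta(e_v)<0$ contains ${\mathcal T}_Q$. Let $\Phi_\SW$ be the conjugation $x\mapsto\SW x\SW^{-1}$ in this completion. For $\SM=\kappa\SZ_\gamma$, let $\Phi_\SM$ be the conjugation by $\dil{\SM}$. Then
\begin{equation}\label{Phi}
 \Phi_\SM^{\,\eps}(\SE^\lambda)=P_m(\SM)^{-\eps}\,\SE^\lambda,\qquad m=B(\lambda,\gamma),\quad\eps=\pm1,
\end{equation}
where, by (\ref{qexp}),
\begin{equation}\label{P}
 P_m(z)=\frac{\dil{q^mz}}{\dil{z}}=
 \begin{cases}\prod_{j=0}^{m-1}(1+q^jz), & m\geq0,\\[1mm]
 \prod_{j=m}^{-1}(1+q^jz)^{-1}, & m<0 .\end{cases}
\end{equation}
So all these conjugations restrict to automorphisms of $\mathcal K$.

\begin{lem}\label{deg}
For every functional $\theta$ on $\Gamma$ and every $x\in\mathcal K$,
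\[
 \deg_\theta\Phi_\SM^{\,\eps}(x)=\deg_{\theta'}x,\qquad
 \theta'=\theta+\eps\,[\theta(\gamma)]_+\,B(\gamma,\,\cdot\,).
\]
\end{lem}

\noindent{\bf Proof of Lemma~\ref{deg}.}\
It suffices to take $x\in\mathcal A$. Write $x=\sum_m x_m$, where $x_m$ collects the terms with $B(\lambda,\gamma)=m$. Then $\Phi_\SM^{\,\eps}(x)=\sum_mP_m(\SM)^{-\eps}x_m$. After left multiplication by a common denominator, which is a polynomial in $\SM$, the summands lie in $\mathcal A$ and have disjoint supports. So the degree of the sum is the largest degree of a summand. Since $\deg_\theta P_m(\SM)=m[\theta(\gamma)]_+$, the degree of the $m$-th summand is $\deg_{\theta'}x_m$.
\qed\vspace{2mm}

\noindent{\bf Proof of Theorem~\ref{index}.}\
We run the recursion (\ref{trop}) for functionals on $\Gamma$. The numbers $y_k$ depend only on the restriction of $\theta$ to $\ZZ^V$, so this changes nothing.

$\bullet$ {\em Chambers.} We have $\theta_k=\theta_{k-1}\circ s_k$, where $s_k=t_{\gamma_k}^{\,\eps_k}$ if $y_k>0$, and $s_k$ is the identity otherwise. Each $s_k$ is an automorphism of $\Gamma$ preserving $B$, and $y_k=\theta(s_1\cdots s_{k-1}\gamma_k)$. Only finitely many vectors $s_1\cdots s_{k-1}\gamma_k$ can occur, and all are nonzero. Their annihilators form a finite hyperplane arrangement. By induction on $k$, each $y_k$ is nonzero and has constant sign on every chamber of this arrangement. The $y_k$ are continuous in $\theta$. Hence the regular set is open and dense, and the index is locally constant on it.

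$\bullet$ {\em Reduction to $\SW=1$.} Lemma~\ref{deg} gives $\theta_L(\lambda)=\deg_\theta\Phi_\SW(\SE^\lambda)$. So equal words produce the same final functional. The step (\ref{trop}) for $\dil{\SM}^{-\eps}$ undoes the step for $\dil{\SM}^{\eps}$ and has the same value of $y$. Consequently, if $\SW=\SW'$, the numbers $y_k$ for $\SW\,\SW'^{-1}$ are those for $\SW$, followed by those for $\SW'$ in reverse order. The index of this word is $\nu_\SW-\nu_{\SW'}$.

It remains to prove that an admissible word $\SW$ equal to $1$ has index zero. This is true when all $\theta(e_v)<0$, because then all $y_k<0$. Thus it suffices to show that the index is the same on any two adjacent chambers.

$\bullet$ {\em The jump across a wall.} Choose $\theta$ in the relative interior of their common facet, so generic that $\ker\theta=\ZZ\beta_0$ for a primitive $\beta_0\in\Gamma$. Run (\ref{trop}) for this $\theta$ and put $\beta_k=s_k^{-1}\beta_{k-1}$, so that $\ker\theta_k=\ZZ\beta_k$. Call $k$ {\em critical} if $y_k=0$. For such $k$ we have $\beta_k=\beta_{k-1}$ and $\gamma_k=d_k\beta_k$ with an integer $d_k\neq0$.

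Let $\theta^*$ be close to $\theta$, with $\delta=\theta^*(\beta_0)\neq0$. The non--critical $y_k$ keep their signs. For critical $k$, the map $t_{\gamma_k}$ fixes $\beta_k$. Hence $\theta_k^*(\beta_k)=\delta$ for all $k$, and $y_k^*=d_k\delta$ for critical $k$. The indices of the two chambers therefore differ by
\begin{equation}\label{jump}
 J=\sum_{k\ {\rm critical}}\eps_k\,\sgn d_k\,.
\end{equation}

$\bullet$ {\em A relation between rational functions.} Put $\SM_k=\kappa_k\SZ_{\gamma_k}$ and $\Phi_k=\Phi_{\SM_k}^{\,\eps_k}$, and write $\sim_k$ for $\sim_{\theta_k}$. By Lemma~\ref{deg}, $x\sim_kx'$ implies $\Phi_k(x)\sim_{k-1}\Phi_k(x')$.

We construct monomials $\SU_k,\SX_k$ by descending induction, such that $\SU_k$ is a multiple of $\SE^{\beta_k}$ and $\SX_k\SU_k=q\,\SU_k\SX_k$. By unimodularity there is $\lambda_L\in\Gamma$ with $B(\lambda_L,\beta_L)=1$. Set $\SU_L=\SE^{\beta_L}$ and $\SX_L=\SE^{\lambda_L}$.

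If $y_k<0$, then $P_m(\SM_k)\sim_{k-1}1$. If $y_k>0$, then $P_m(\SM_k)\sim_{k-1}q^{m(m-1)/2}\SM_k^m$. In both cases $\Phi_k(\SE^\lambda)$ is equivalent to a multiple of $\SE^{s_k\lambda}$. So for non--critical $k$ we define the next monomials by
\[
 \Phi_k(\SU_k)\sim_{k-1}\SU_{k-1}\,,\qquad \Phi_k(\SX_k)\sim_{k-1}\SX_{k-1}\,.
\]
For critical $k$ we set $\SU_{k-1}=\SU_k$ and $\SX_{k-1}=\SX_k$. In this case $\SM_k=a_k\SU_k^{d_k}$ for a scalar $a_k$, and (\ref{Phi}) gives
\[
 \Phi_k(\SU_k)=\SU_{k-1}\,,\qquad
 \Phi_k(\SX_k)=g_k(\SU_{k-1})^{-\eps_k}\SX_{k-1}\,,\qquad
 g_k(z)=P_{d_k}\bigl(a_kz^{d_k}\bigr).
\]
If all $\kappa_k$ are positive, then all the monomials constructed have positive coefficients, and all $a_k>0$.

Since $\SU_{k-1}$ has $\theta_{k-1}$--degree zero, so does every nonzero rational function of it. Moreover, $\Phi_k(\SU_k)-\SU_{k-1}$ has negative degree. It follows that $\Phi_k(p(\SU_k))\sim_{k-1}p(\SU_{k-1})$ for every nonzero polynomial $p$, and hence for every nonzero rational function $p$. Applying $\Phi_L,\ldots,\Phi_1$ in turn and using $\SW=1$, we obtain
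\[
 \SX_L=\Phi_1\cdots\Phi_L(\SX_L)\sim_0 g(\SU_0)\,\SX_0\,,\qquad
 g=\prod_{k\ {\rm critical}}g_k^{-\eps_k}.
\]
Thus the monomial $\SX_L\SX_0^{-1}$ has $\theta$--degree zero, and so it equals $a\,\SU_0^n$ for some $a\in\CC^*$ and $n\in\ZZ$. The difference $g(\SU_0)-a\,\SU_0^n$ is a rational function of $\SU_0$ of negative degree, so it vanishes. We conclude that
\begin{equation}\label{gmon}
 g(z)=a\,z^n .
\end{equation}

$\bullet$ {\em Counting zeros.} For a weight $\omega:\CC^*\to\RR$ and a nonzero rational function $p$, put $\chi(p)=\sum_{z\in\CC^*}\omega(z)\,{\rm ord}_z\,p$. Then $\chi$ is additive on products, and $\chi(g)=0$ by (\ref{gmon}). To prove $J=0$ it is enough to find a weight with $\chi(g_k)=\sgn d_k$ for all critical $k$. By (\ref{P}), $g_k$ is a product of $|d_k|$ binomials $1+q^ja_kz^{d_k}$, each raised to the power $\sgn d_k$. So we need each of these binomials to have weight $1/|d_k|$.

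If all $\gamma_k$ are primitive, then $d_k=\pm1$ and we take $\omega=1$. If all $\kappa_k$ are positive, we take
\[
 \omega(z)=1-3\Bigl(\frac{\arg z}{\pi}-1\Bigr)^2,\qquad 0\leq\arg z<2\pi .
\]
For $b>0$ and $d\geq1$, the zeros of $1+bz^{\pm d}$ are simple and have arguments $(2j+1)\pi/d$, $0\leq j<d$. Their total weight is
\[
 d-\frac{3}{d^2}\sum_{j=0}^{d-1}(2j+1-d)^2=d-\frac{3}{d^2}\cdot\frac{d(d^2-1)}{3}=\frac1d\,,
\]
as required.
\qed\vspace{2mm}

\noindent{\bf Proof of Lemma~\ref{crit}.}\
For a word without inverse factors, (\ref{trop}) reads
$y_k=\theta(\gamma_k)+\sum_{j<k}B(\gamma_j,\gamma_k)[y_j]_+$.
Comparison with (\ref{dualrec}) shows that $y_k=\theta(\gamma_k^\vee)$ as long as $y_1,\ldots,y_{k-1}$ are positive. Hence all $y_k$ are positive if and only if all $\theta(\gamma_k^\vee)$ are. In particular, $\nu_{\SW_0}=L_0$ on $C$.

Since $\SW_0$ is plain, the word $\SW\,\SW_0^{-1}$ is admissible. By Theorem~\ref{index}, $\nu_\SW=L_0$ on an open dense subset $C'$ of $C$. This proves the first claim. If $\SW$ has length $L_0$, then all $\eps_k=1$ and all $y_k>0$ on $C'$. So $\theta(\gamma^\vee_k)>0$ on $C'$, and $\theta(\gamma_k^\vee)\geq0$ on $C$. Conversely, suppose that all $\eps_k=1$ and that the latter inequalities hold. They are strict, because $C$ is open and $\gamma_k^\vee\neq0$. Then $\nu_\SW$ on $C$ equals the length of $\SW$, which is therefore $L_0$.
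\qed

\subsection{Proofs for Section~2.2}

\noindent{\bf Proof of Lemma~\ref{duality}.}\
We use the splitting of $\Phi_\SM$ that underlies the two decompositions of a quantum mutation, cf.\ \cite{FG,K1,KN}. Let $\iota$ be the involutive automorphism of $\mathcal K$ with $\iota(\SE^\lambda)=\SE^{-\lambda}$. For $\SM=\kappa\SZ_\gamma$ define automorphisms $\Psi_\SM$ and $\tau_\SM$ by
\[
 \Psi_\SM=\iota\,\Phi_{\SZ_\gamma/\kappa}^{-1}\,\iota\,,\qquad
 \tau_\SM(\SE^\lambda)=\kappa^{B(\gamma,\lambda)}\,\SE^{\,t_\gamma\lambda}.
\]
Note that $\iota(\SZ_\gamma/\kappa)=q\SM^{-1}$. With $m=B(\lambda,\gamma)$, we therefore have
\[
 \Psi_\SM(\SE^\lambda)=P_{-m}(q\SM^{-1})\,\SE^\lambda,\qquad
 \tau_\SM(\SE^\lambda)=q^{-m(m-1)/2}\,\SM^{-m}\,\SE^\lambda .
\]
By (\ref{P}), $P_m(z)P_{-m}(q/z)=q^{m(m-1)/2}z^m$. Hence $\Phi_\SM=\Psi_\SM\,\tau_\SM$.

Let $\SM_k=\kappa_k\SZ_{\gamma_k}$ be the arguments of $\SW$. Put $\SM_k^\vee=\kappa_k^\vee\SZ_{\gamma_k^\vee}$ and $\sigma_k=\tau_{\SM_1}\cdots\tau_{\SM_k}$. Induction on $k$ and (\ref{dualrec}) give
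\[
 \sigma_k(\SE^\lambda)=\Bigl(\prod_{j\leq k}(\kappa_j^\vee)^{B(\gamma_j,\lambda)}\Bigr)\,
 \SE^{\,\lambda+\sum_{j\leq k}B(\gamma_j,\lambda)\gamma_j^\vee}.
\]
In particular $\sigma_{k-1}(\SM_k)=\SM_k^\vee$, and so $\sigma_{k-1}\Psi_{\SM_k}=\Psi_{\SM_k^\vee}\,\sigma_{k-1}$. Moving all the $\tau$'s to the right, we find
\begin{equation}\label{split}
 \Phi_\SW=\Psi_{\SM_1^\vee}\cdots\Psi_{\SM_L^\vee}\,\sigma_L
 =\iota\,\Phi_{\SW^\vee}^{-1}\,\iota\,\sigma_L\,.
\end{equation}

Let $\theta$ be positive. The series $\SW^\vee$ has constant term $1$, so $\Phi^{-1}_{\SW^\vee}(x)\sim_{-\theta}x$ for all nonzero $x\in\mathcal K$. By (\ref{split}), $\Phi_\SW(\SE^\lambda)\sim_\theta\sigma_L(\SE^\lambda)$. Thus $\Phi_\SW$ determines $\sigma_L$, and then, by (\ref{split}) again, it determines $\Phi_{\SW^\vee}$.

If $\SW=\SW'$, it follows that the series $(\SW'^\vee)^{-1}\SW^\vee$ commutes with every $\SE^{e'_v}$. Conjugation by $\SE^{e'_v}$ multiplies $\SZ_v$ by $q$ and fixes the other generators. So the series reduces to its constant term, which is $1$.
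\qed

\subsection{Proofs for Section~2.3}

We need the following formula for the quiver $Q_S$. If $v\in S_k$, $w\in S$, and $w\geq v$, then
\begin{equation}\label{pair}
 B(\gamma_{v,k},e_w)=
 \begin{cases}
 \delta_{j0}-\delta_{jk}-\delta_{j,k+1}, & w=v+j,\\
 \mu(v+k,w), & w\text{ is not in the row of }v .
 \end{cases}
\end{equation}
The first line counts the extra arrows. In the second case, the pairing is the telescoping sum $\sum_{l=0}^k\bigl(\mu(v+l,w)-\mu(v+l-1,w)\bigr)$, and $\mu(v-1,w)=\mu(w,v)=0$ because $w>v$. In particular,
\begin{equation}\label{pair2}
 B(\gamma_{v,j},\gamma_{v,k})=-1\qquad\text{for } j<k .
\end{equation}

\noindent{\bf Proof of Lemma~\ref{addlem}.}\
We use induction on $|S|$, the empty set being trivial. Let $v$ be the smallest vertex of $S$, and let $n$ be the largest integer with $v\in S_n$. The set $S'=S\setminus\{v\}$ is mesh closed, $S'_k=S_k\setminus\{v\}$, and $f_k$ is additive on $S'_k$. The word $\ST_S$ consists of the factors with exponents $\gamma_{v,0},\ldots,\gamma_{v,n}$, followed by $\ST_{S'}$.

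By (\ref{dualrec}) and (\ref{pair2}), $\gamma_{v,k}^\vee=e_{v+k}$. Since $\mu(p,v)=0$ for all $p\in S$, formula (\ref{thS}) gives $\theta^S(\gamma_{v,k}^\vee)=f_k(v)$, as claimed.

By (\ref{dualrec}), the values of $\theta^S$ on the remaining dual vectors of $\ST_S$ are the values of
\[
 \theta'=\theta^S+\sum_{l=0}^n f_l(v)\,B(\gamma_{v,l},\,\cdot\,)
\]
on the dual vectors of $\ST_{S'}$. So it suffices to check that $\theta'(e_w)=\theta^{S'}(e_w)$ for all $w\in S'$. There are three cases.

$\bullet$ Let $w=v+j$ with $1\leq j\leq n$. By (\ref{pair}),
$\theta'(e_w)=f_j(v)-f_j(v)-f_{j-1}(v)$. On the other hand, $v$ and $v+1$ lie in $S_{j-1}$, so (\ref{add}) gives
\[
 \theta^{S'}(e_w)=f_{j-1}(v+1)-\sum_{p}\mu(v,p)f_{j-1}(p)=-f_{j-1}(v).
\]

$\bullet$ Let $w=v+j$ with $j>n$. Then $j\geq n+2$, and both values equal $\theta^S(e_w)$.

$\bullet$ Let $w$ lie in another row. Write $w=u+k$ with $u\in S_k$ and $u-1\notin S$. By (\ref{thS}), the difference $\theta^{S'}(e_w)-\theta^S(e_w)$ equals $\mu(v,u)f_k(v)$ if $k\leq n$, and is zero otherwise. By (\ref{pair}),
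\[
 \theta'(e_w)-\theta^S(e_w)=\sum_{l=0}^n\mu(v,w-l)\,f_l(v).
\]
Suppose that $\mu(v,w-l)\neq0$ for some $l\leq n$. Since $S$ is mesh closed, it contains $w-l,\ldots,w$. It does not contain $w-l-1$, because $\mu(w-l-1,v)\neq0$ and $v$ is smallest. Hence $l=k$ and $w-l=u$. So the two differences agree.
\qed\vspace{2mm}

\noindent{\bf Proof of Lemma~\ref{triang}.}\
For the triangle, $S_k=\{(a,b):1\leq a<b\leq N-k\}$. The factor $\dil{\SM_{abc}}$ corresponds to $v=(a,b)$ and $k=c-b-1$. Given any functional $\theta$, put
\[
 f_k(a,b)=\sum_{j=a+k+1}^{b+k}\theta(e_{k+1,\,j}),
\]
with $f_k(a,a)=0$. Then $f_k(a,b)+f_k(a+1,b+1)=f_k(a,b+1)+f_k(a+1,b)$, so $f_k$ is additive. The rows of $S$ begin at the vertices $(1,b)$, and (\ref{thS}) becomes
\[
 \theta^S(e_{k+1,\,b+k})=f_k(1,b)-f_k(1,b-1)=\theta(e_{k+1,\,b+k}).
\]
Thus $\theta^S=\theta$, and Lemma~\ref{addlem} gives $\theta(\gamma^\vee_{abc})=f_{c-b-1}(a,b)$. Since $\theta$ is arbitrary, (\ref{dualN}) follows. By (\ref{norm}),
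\[
 \SZ_{\gamma^\vee_{abc}}=\SZ_{c-b,\,c-1}\,\SZ_{c-b,\,c-2}\cdots\SZ_{c-b,\,a+c-b}
 =\rho\bigl(\SM_{N+2-c,\,N+2-b,\,N+2-a}\bigr).
\]
The map $(a,b,c)\mapsto(N+2-c,N+2-b,N+2-a)$ turns the reversed lexicographic order into the colexicographic one. So the dual word is the image under $\rho$ of the colexicographically ordered product of the $\dil{\SM_{abc}}$. By Lemma~2 of \cite{BV1} and its proof, that product differs from (\ref{TN}) only in the order of commuting factors.
\qed

\subsection{Proofs for Section~2.4}

\noindent{\bf Proof of Lemma~\ref{TSgreen}.}\
For $u\in S$, let $n(u)$ be the largest $k$ with $u\in S_k$, and put $\beta_u=\gamma_{u,n(u)}$. We go through the vertices $v\in S$ in increasing order, and for each we mutate successively at the $c$--vectors $\gamma_{v,0},\ldots,\gamma_{v,n(v)}$. We claim that this is possible, and that just before the turn of $v$ the $c$--vectors are
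\begin{equation}\label{state}
 e_w\ \ (w\geq v),\qquad
 -e_u\ \ (u+1\in S,\ u+1<v),\qquad
 -\beta_u\ \ (\text{all other } u<v),
\end{equation}
where $u,w\in S$. This holds initially. Assume it for $v$, and put $n=n(v)$. A green mutation at $\gamma$ changes another $c$--vector $\bc$ only if $B(\gamma,\bc)<0$.

By (\ref{pair}) and (\ref{pair2}), the mutation at $\gamma_{v,k}$ sends $e_{v+k+1}$ to $\gamma_{v,k+1}$ if $k<n$, and sends $-\gamma_{v,k-1}$ to $e_{v+k}$ if $k>0$. It fixes every other $c$--vector $e_w$ present at that moment. So all $n+1$ mutations are possible, and they replace $e_v,\ldots,e_{v+n}$ by $e_{v+1},\ldots,e_{v+n},-\beta_v$.

Now consider a negative vector $-\gamma_{u,l}$ from (\ref{state}). It can change only if $B(\gamma_{u,l},e_w)<0$ for some $w$ in the support of $\gamma_{v,k}$. By (\ref{pair}), this requires $w=u+l$ or $w=u+l+1$. For the second group in (\ref{state}) this is impossible, since $u+1<v$. For the third group it forces $w=u+n(u)$. Then $u<v\leq w$ lie in one row, so $u+1\in S$, and the definition of the third group gives $v=u+1$ and $k=n$. In this case $-\beta_u$ becomes $-\beta_u+\beta_v=-e_u$.

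We have obtained (\ref{state}) for the next vertex. After the last turn, all $c$--vectors are non--positive.
\qed\vspace{2mm}

\noindent{\bf Proof of Lemma~\ref{op}.}\
Let $\gamma_1,\ldots,\gamma_L$ be the exponents of the word. Run the same sequence of vertices on $Q^{\rm op}$, and denote its $c$--vectors by $\bc'_u$. At each stage the two mutated quivers are opposite. We claim that, if the first $k$ steps are green for $Q^{\rm op}$, then after these steps
\[
 \bc'_u=t_{\gamma_1}\cdots t_{\gamma_k}(\bc_u)\qquad\text{for all } u .
\]
Assume this for $k-1$. Let step $k$ be the mutation at $i$, so that $\bc_i=\gamma_k$, and put $b=B(\bc_u,\bc_i)$ for $u\neq i$. If the step is green for both quivers, the new $c$--vectors at $u$ are $\bc_u+[b]_+\bc_i$ and $\bc'_u+[-b]_+\bc'_i$. The claim follows from
\[
 t_{\gamma_k}\bigl(\bc_u+[b]_+\bc_i\bigr)=\bc_u+[-b]_+\bc_i\,,\qquad
 t_{\gamma_k}(-\bc_i)=-\bc_i\,.
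\]
Consequently, if the first $k-1$ steps are green for $Q^{\rm op}$, its $c$--vector mutated at step $k$ is $\gamma_k^\vee$. The lemma follows by induction on $k$.
\qed

\end{document}
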